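# On lower bounds for the topological volume of 3–manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological volume $\operatorname{volt}(M)$ of a closed, orientable 3–manifold $M$ is the least volume of a hyperbolic link complement in $M$. It was known that $H_1(M;\mathbb Z_p)$ has rank less than $168.602\operatorname{volt}(M)$. This paper replaces $168.602$ by $11$, and bounds the same rank by $3\operatorname{volt}(M)+9$ for odd $p$ and by $6\operatorname{volt}(M)+18$ for $p=2$. The estimates also hold for orientable hyperbolic 3–manifolds of finite volume, where they improve theorems of Guzman and Shalen. In addition, the rank of $\pi_1(M)$ is shown to be at most $6\operatorname{volt}(M)$ plus a universal constant.

## 1 Introduction

Consider a closed, orientable 3–manifold $M$. Among the links $L\subset M$ with hyperbolic complement, the empty link included, there is one whose complement has least volume. This volume is the **topological volume** $\operatorname{volt}(M)$, and $L$ is called a **volume minimiser**. The invariant originates in [BBBMP], and its systematic study was begun by Kegel, Ray, Spreer, Thompson and Tillmann. Their general lower bound [KRSTT, Theorem 1.2] states that, for every prime $p$,

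$$\frac{\operatorname{rk}H_1(M;\mathbb Z_p)}{168.602}<\operatorname{volt}(M).\tag{1.1}$$

The constant cannot be lowered to $2.12$, because the Weeks manifold has volume $0.9427\ldots$ and first homology $\mathbb Z_5\oplus\mathbb Z_5$. This leaves a gap of a factor of about $80$. We reduce the gap to a factor of about $5$, and we obtain considerably smaller coefficients when the volume is large.

**Related work.** Inequality (1.1) is deduced from the corresponding inequality for hyperbolic 3–manifolds of finite volume. Agol, Leininger and Margalit [ALM, Proposition 2.2] proved the latter with the constant $334.08$, and the constant $168.602$ is due to Guzman and Shalen [GS1, Theorem 5.4]. In [GS2] they reach $157.763$ for closed manifolds and $158.12$ for cusped manifolds, under hypotheses that exclude surfaces of small genus. Under freeness hypotheses, the same two papers bound the rank of the fundamental group with coefficients between $157$ and $168$. These are the best explicit linear bounds known to us. For very small volumes there are sharper results, such as [ACS, GS3]; we use these and do not improve them.

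The linear bounds just quoted start from the fact that $\log 3$ is a Margulis number when the homology is large. They then count faces in the Voronoi decomposition of a net. We keep the first step and replace the second.

We choose generators greedily by length, as in Gromov's short generators [Gr] and Kruskal's algorithm [Kr], and assign a region of definite volume to each. The model for these regions is the family of disjoint diamonds that Gilbert and Pollak [GP] place along the edges of a planar minimal spanning tree. A version with balls in higher-dimensional Euclidean space appears in [BCD]. In a hyperbolic manifold such a region may overlap itself, and controlling this overlap is the main part of our proof.

**Our contributions.** The main result strengthens (1.1) for every $M$ and every $p$.

**Theorem 1.1.** *For every closed, orientable 3–manifold $M$ and every prime $p$,*

$$\frac{\operatorname{rk}H_1(M;\mathbb Z_p)}{11}<\operatorname{volt}(M)
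\qquad\text{and}\qquad
\operatorname{rk}H_1(M;\mathbb Z_p)\le\begin{cases}3\operatorname{volt}(M)+9&\text{if $p$ is odd,}\\ 6\operatorname{volt}(M)+18&\text{if $p=2$.}\end{cases}$$

*If $M$ is not hyperbolic, then both additive constants can be replaced by $1$.*

This follows from a statement about hyperbolic volume.

**Theorem 1.2.** *Let $N$ be an orientable hyperbolic 3–manifold of finite volume $V$, and let $p$ be a prime. Then $\operatorname{rk}H_1(N;\mathbb Z_p)<11V$. This rank is at most $3V+9$ if $p$ is odd, and at most $6V+18$ if $p=2$. If $N$ has a cusp, then both additive constants can be replaced by $1$.*

The method also bounds the minimal number of generators of the fundamental group.

**Theorem 1.3.** *There is a constant $k_0$ such that every closed, orientable 3–manifold $M$ satisfies*

$$\operatorname{rk}\pi_1(M)\le\max\{\,6\operatorname{volt}(M)+18,\;k_0\,\}.$$

*If $\operatorname{rk}H_1(M;\mathbb Z_p)\ge6$ for some prime $p$, then $\operatorname{rk}\pi_1(M)\le6\operatorname{volt}(M)+18$.*

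The constant $k_0$ comes from a compactness theorem of Shalen and is not explicit.

Section 2 sets up the greedy choice of generators, and Section 3 constructs the region attached to each generator. Section 4 proves the theorems and gives examples and questions. The few numerical values we need are computed in Appendix A.

## 2 Thin regions and greedy sequences

### 2.1 Conventions and quoted results

Manifolds are connected, and $\mathbb Z_p$ is the field with $p$ elements. Throughout, $N=\mathbb H^3/\Gamma$ is an orientable hyperbolic 3–manifold of finite volume $V$.

We use the hyperboloid model, with the sign of the bilinear form chosen so that $\langle a,b\rangle=\cosh d(a,b)$. The group $\Gamma$ acts linearly. A point $q$ of a geodesic segment $[a,b]$ is the non-negative linear combination

$$q=\frac{\sinh d(q,b)}{\sinh d(a,b)}\,a+\frac{\sinh d(q,a)}{\sinh d(a,b)}\,b.\tag{2.1}$$

A number $\lambda>0$ is a **Margulis number** for $N$ if any two elements of $\Gamma$ that move a common point by less than $\lambda$ commute. We use the following results.

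- **(F1)** If every 2-generator subgroup of $\Gamma$ has infinite index, then $\log3$ is a Margulis number for $N$. This is a consequence of the $\log 3$ theorem [CS, ACCS]; see [Sh, §1] for this formulation.
- **(F2)** If $N$ is closed and $\operatorname{rk}H_1(N;\mathbb Z_p)\ge4$, then every 2-generator subgroup of $\Gamma$ has infinite index [SW].
- **(F3)** For each $0<\lambda<\log3$ there is a constant $k_\lambda$ such that $\operatorname{rk}\Gamma\le k_\lambda$ whenever $\lambda$ is not a Margulis number for $N$ [Sh, corollaries to Theorem A].
- **(F4)** We always have $V>0.94$ [GMM, Mi], and $V>2$ if $N$ has a cusp [CM].
- **(F5)** Suppose $N$ is closed. If $\operatorname{rk}H_1(N;\mathbb Z_p)\ge4$, then $V>1.22$ [ACS, Theorem 1.1]. If $\operatorname{rk}H_1(N;\mathbb Z_2)\ge11$, then $V>3.77$ [GS3, Proposition 13.4].

We fix three constants:

$$\varepsilon=1.098<\log3,\qquad\kappa=0.665<\cosh\varepsilon-1,\qquad w_0=1.15.$$

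**Lemma 2.1.** *If $\operatorname{rk}H_1(N;\mathbb Z_p)\ge6$, then $\varepsilon$ is a Margulis number for $N$.*

*Proof.* We check the hypothesis of (F1). If $N$ has at least three cusps, then $N$ and all its finite covers have first Betti number at least $3$, so the hypothesis holds.

Otherwise, fill all cusps along long slopes to obtain a closed hyperbolic manifold $N'$. Then $\operatorname{rk}H_1(N';\mathbb Z_p)\ge4$. A 2-generator subgroup of finite index in $\Gamma$ would map onto such a subgroup of $\pi_1(N')$, contrary to (F2). ∎

From here to the end of Section 4.1, we assume that $\varepsilon$ is a Margulis number for $N$.

### 2.2 Deep and shallow regions

For a maximal abelian subgroup $C<\Gamma$, consider the set of points of $\mathbb H^3$ moved less than $\varepsilon$ by some nontrivial element of $C$. The non-empty sets of this form are the **thin regions**. They are pairwise disjoint and fall into finitely many $\Gamma$–orbits. Each is an open horoball or an open tube of finite radius about a geodesic, and so is convex; see [BP, Chapter D].

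We call a thin region **shallow** if it is a tube of radius less than $w_0$, and **deep** otherwise. The **kernel** of a deep region is the set of its points at distance at least $w_0$ from its boundary. A kernel is a closed horoball, a closed tube or a geodesic, and the deep region is the open $w_0$–neighbourhood of its kernel.

We define a closed, $\Gamma$–invariant set $\widetilde\Sigma\subset\mathbb H^3$ according to two cases.

- **Case D.** There is a deep region. Then $\widetilde\Sigma$ is the union of all kernels.
- **Case P.** There is no deep region. Then $\widetilde\Sigma$ is the orbit of a point $o$ lying in no thin region.

The point $o$ exists because $\mathbb H^3$ is connected. Cusped manifolds always belong to Case D. We write $\Sigma=\widetilde\Sigma/\Gamma\subset N$.

### 2.3 Greedy sequences

A **greedy sequence** of length $E$ consists of $\Gamma$–invariant equivalence relations $\sim_0\,\subset\,\sim_1\,\subset\dots\subset\,\sim_E$ on $\widetilde\Sigma$ and segments $e_k=[x_k,y_k]$, $1\le k\le E$, such that:

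1. each component of $\widetilde\Sigma$ lies in a single $\sim_0$–class;
2. $e_k$ is a shortest segment joining two points of $\widetilde\Sigma$ that are inequivalent under $\sim_{k-1}$;
3. $x_k\sim_k y_k$.

A shortest segment as in (2) exists whenever $\sim_{k-1}$ has more than one class. Indeed, the components of $\widetilde\Sigma$ form a locally finite family, and $\Sigma$ has compact frontier in $N$.

Let $2w_k$ be the length of $e_k$, and let $m_k$ be its midpoint. Then $w_1\le\dots\le w_E$, and for $a,b\in\widetilde\Sigma$,

$$a\not\sim_{k-1}b\quad\Longrightarrow\quad d(a,b)\ge2w_k.\tag{2.2}$$

Let $X_k\ne Y_k$ be the $\sim_{k-1}$–classes of $x_k$ and $y_k$. Let $\Gamma_k^{\pm}<\Gamma$ be the stabiliser of the unordered pair $\{X_k,Y_k\}$, and let $\Gamma_k$ be the subgroup preserving each of the two classes. It has index at most $2$ in $\Gamma_k^\pm$. The **multiplicity** of the sequence is $\omega=1$ if $\Gamma_k^\pm=\Gamma_k$ for all $k$, and $\omega=2$ otherwise.

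**Lemma 2.2.** *We have $w_k\ge w_0$ in Case D and $w_k\ge\varepsilon/2$ in Case P. The endpoints of $e_k$ lie in no shallow region, and $m_k$ lies in no deep region.*

*Proof.* Distinct kernels are at least $2w_0$ apart, and distinct points of $\Gamma o$ are at least $\varepsilon$ apart. This gives the bounds on $w_k$. The statement about endpoints follows from the definition of $\widetilde\Sigma$.

Every $a\in\widetilde\Sigma$ is inequivalent under $\sim_{k-1}$ to at least one endpoint of $e_k$. By (2.2), $d(a,m_k)\ge2w_k-w_k=w_k$. In Case D this is at least $w_0$, so $m_k$ lies in no deep region. ∎

## 3 Spindles and their volumes

For a segment $e=[x,y]$ of length $2w$, define an angle $\alpha(e)\in(0,\pi/6)$ and a radius function $r$ on $e$ by

$$\sin\alpha(e)=\frac1{2\cosh w},\qquad\sinh r(q)=\frac{\min\{\sinh d(q,x),\ \sinh d(q,y)\}}{2\cosh w}.$$

The function $r$ is 1–Lipschitz. The **spindle** of $e$ is the union, over $q\in e$, of the open discs perpendicular to $e$ with centre $q$ and radius $r(q)$. When several segments occur, $r(q)$ refers to the segment on which $q$ was chosen.

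We fix a greedy sequence for the whole of this section.

### 3.1 Disjointness

**Lemma 3.1.** *Let $e=[x,y]$ and $e'=[x',y']$ have lengths $2w\ge2w'$. Suppose that*

$$d(y,x')\ge2w,\qquad d(y,y')\ge2w,\qquad d(x,y')\ge2w'.$$

*Then $d(q,q')\ge r(q)+r(q')$ for all $q\in e$ and $q'\in e'$. If moreover $x=x'$, then the angle between $e$ and $e'$ is at least $\alpha(e)+\alpha(e')$.*

*Proof.* Take a hyperbolic triangle with vertices $\bar x,\bar y,\bar y'$ and side lengths

$$d(\bar x,\bar y)=d(\bar y,\bar y')=2w,\qquad d(\bar x,\bar y')=2w'.$$

Let $\bar q\in[\bar x,\bar y]$ and $\bar q'\in[\bar x,\bar y']$ correspond to $q$ and $q'$. Each of the four distances from an endpoint of $e$ to an endpoint of $e'$ is at least the corresponding distance in the triangle. By (2.1) and bilinearity, $d(q,q')\ge d(\bar q,\bar q')$.

Write $\alpha=\alpha(e)$ and $\alpha'=\alpha(e')$, so that $\alpha\le\alpha'$. The angle $\varphi$ at $\bar x$ is a base angle of an isosceles triangle. Hence

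$$0<\cos\varphi=\frac{\tanh w'}{\tanh2w}\le\frac{\tanh w'}{\tanh2w'}=1-\frac1{2\cosh^2w'}=\cos2\alpha',$$

and so $\alpha+\alpha'\le\varphi<\pi/2$.

Draw the line through $\bar x$ that divides $\varphi$ into the angle $\alpha$, adjacent to $[\bar x,\bar y]$, and the angle $\varphi-\alpha\ge\alpha'$. A point at distance $t$ from $\bar x$, on a ray making angle $\theta$ with this line, is at distance $\operatorname{arcsinh}(\sinh t\sin\theta)$ from the line. Thus $\bar q$ and $\bar q'$ lie on opposite sides of the line, at distances at least $r(q)$ and $r(q')$ from it. This proves the first claim.

If $x=x'$, the law of cosines shows that the angle between $e$ and $e'$ is at least $\varphi$. ∎

**Lemma 3.2.** *Let $j\le k$ and $\gamma\in\Gamma$. Unless $j=k$ and $\gamma\in\Gamma_k^\pm$, we have $d(q,\gamma q')\ge r(q)+r(q')$ for all $q\in e_k$ and $q'\in e_j$.*

*Proof.* We label the endpoints of $e_k=[x,y]$ and $\gamma e_j=[x',y']$ so that (2.2) gives the hypotheses of Lemma 3.1.

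Suppose $j<k$. Then $x'\sim_{k-1}y'$ and $x\not\sim_{k-1}y$. So one endpoint of $e_k$, which we call $y$, is inequivalent under $\sim_{k-1}$ to both $x'$ and $y'$. Also $x'\not\sim_{j-1}y'$, so one endpoint of $\gamma e_j$, which we call $y'$, is inequivalent under $\sim_{j-1}$ to $x$.

Suppose $j=k$ and $\gamma\notin\Gamma_k^\pm$. The sets $\{X_k,Y_k\}$ and $\{\gamma X_k,\gamma Y_k\}$ then share at most one element. We can therefore label the endpoints so that the pairs $(y,x')$, $(y,y')$ and $(x,y')$ are all inequivalent under $\sim_{k-1}$. ∎

### 3.2 Self-overlap

It remains to understand the elements of $\Gamma_k$. In this subsection and the next we fix $k$ and drop it from $e_k,x_k,y_k,w_k,m_k$.

An **overlap** of $e$ is a triple $(\gamma,q,q')$ with $\gamma\in\Gamma_k\setminus\{1\}$ and $q,q'\in e$ such that

$$d(q,\gamma q')<r(q)+r(q').$$

**Lemma 3.3.** *Suppose $e$ has an overlap. Then $m$ lies in a shallow region $Z$, and the following hold.*

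1. *For every overlap $(\gamma,q,q')$, the element $\gamma$ belongs to the maximal abelian subgroup defining $Z$, and $q,q'\in Z$.*
2. *If $2u$ is the length of $e\cap Z$, then $2\cosh^2u<(1+\tfrac{\sqrt5}2)\cosh^2w_0$.*
3. *In Case D we have $w\ge w_0+u$.*

*Proof.* We first claim that every $\delta\in\Gamma_k$ satisfies

$$d(a,\delta b)\ge d(a,b)\qquad\text{for all }a,b\in e.\tag{3.1}$$

By symmetry, assume that $x,a,b,y$ occur in this order. Since $\delta y\in Y_k$, (2.2) gives $d(x,\delta y)\ge2w$. Hence $d(a,\delta b)\ge2w-d(x,a)-d(b,y)=d(a,b)$.

Now let $(\gamma,q,q')$ be an overlap, and consider the bilinear form

$$\Psi(a,b)=\langle a,\gamma b\rangle-\langle a,b\rangle.$$

By (3.1) it is non-negative on $e\times e$. Also $\Psi(a,a)=\cosh d(a,\gamma a)-1$. Since $r$ is 1–Lipschitz,

$$\begin{aligned}\cosh\big(r(q)+r(q')\big)&=\cosh\big(r(q)-r(q')\big)+2\sinh r(q)\sinh r(q')\\&\le\cosh d(q,q')+2\sinh r(q)\sinh r(q').\end{aligned}$$

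The definition of an overlap therefore gives

$$\Psi(q,q')<2\sinh r(q)\sinh r(q').\tag{3.2}$$

In particular, $q$ and $q'$ are interior points of $e$. We show next that

$$\Psi(q,q)<\tfrac12,\qquad\Psi(q',q')<\tfrac12,\qquad\Psi(m,m)<\tfrac12.\tag{3.3}$$

After interchanging $x$ and $y$ if necessary, assume that $x,q,q',y$ occur in this order. Expand $q'$ in terms of $q$ and $y$ by (2.1). The non-negativity of $\Psi$ and (3.2) give

$$\frac{\sinh d(q',y)}{\sinh d(q,y)}\,\Psi(q,q)\le\Psi(q,q')<\frac{\sinh d(q,x)\sinh d(q',y)}{2\cosh^2w}.$$

Since $d(q,x)+d(q,y)=2w$, it follows that

$$\Psi(q,q)<\frac{\sinh d(q,x)\sinh d(q,y)}{2\cosh^2w}\le\frac{\tanh^2w}2<\frac12.$$

Expanding $q$ in terms of $x$ and $q'$ gives the same bound for $\Psi(q',q')$.

If $m\in[q,q']$, the bound for $\Psi(m,m)$ follows from the convexity of the displacement function of $\gamma$. Otherwise $q$ and $q'$ lie in the same half of $e$, at distances $t$ and $t'$ from the nearer endpoint. Expanding both points in terms of that endpoint and $m$ gives

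$$\frac{\sinh t\sinh t'}{\sinh^2w}\,\Psi(m,m)\le\Psi(q,q')<\frac{\sinh t\sinh t'}{2\cosh^2w}.$$

This completes the proof of (3.3).

As $\frac12<\cosh\varepsilon-1$, the points $q,q',m$ all lie in the thin region $Z$ of the maximal abelian subgroup containing $\gamma$. Because $Z$ contains $m$, it does not depend on the overlap, and it is shallow by Lemma 2.2. This proves (1).

For (2), let $R<w_0$ be the radius of $Z$, and let $\ell$ be the translation length of $\gamma$. By (3.3), $\cosh\ell<\frac32$, so $\cosh\frac\ell2<\frac{\sqrt5}2$. Since $x,y\notin Z$, the endpoints $a,b$ of $e\cap Z$ are at distance exactly $R$ from the axis of $\gamma$. Choose $n\in\mathbb Z$ so that the projections of $a$ and $\gamma^nb$ to this axis are at most $\ell/2$ apart. By (3.1) and the distance formula in cylindrical coordinates,

$$\cosh2u\le\cosh d(a,\gamma^nb)\le\cosh^2R\,\cosh\tfrac\ell2+\sinh^2R.$$

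Adding $1$ to both sides gives (2).

In Case D, the points of $e$ at distance less than $w_0$ from an endpoint lie in deep regions, and so lie outside $Z$. This gives (3). ∎

### 3.3 Trimming a spindle

If $e$ has an overlap, let $u$ be as in Lemma 3.3. Otherwise set $u=0$. Put

$$v=\max\{u,\,0.4\},\qquad\sigma(u)=\frac{\sqrt\kappa}{2\cosh v}.$$

Lemma 3.3(2) gives $2\cosh^2v<6.394$, and hence

$$\sigma(u)>0.228.\tag{3.4}$$

For $0<\tau<1$ and $\sigma>0$, define

$$\Phi(\tau,\sigma)=2\pi\int_0^\tau\min\Big\{\sigma,\frac{\tau-\xi}2\Big\}^2\frac{d\xi}{(1-\xi^2)^2}.$$

This function is non-decreasing in both variables.

**Lemma 3.4.** *The spindle of $e$ contains an open set $K$ such that $K\cap\gamma K=\emptyset$ for all $\gamma\in\Gamma_k\setminus\{1\}$, and*

$$\operatorname{vol}K\ge\Phi\big(\tanh w,\sigma(u)\big).$$

*Proof.* Write $\sigma=\sigma(u)$. Since $w>0.4$, we can choose a segment $[a,b]\subset e$ of length $2v$. If $e$ has an overlap, we choose it to contain $e\cap Z$, so that $a,b\notin Z$.

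Let $s$ be signed arclength on the line through $e$, measured from the midpoint of $[a,b]$. Define $h$ by

$$\sinh h(s)=\sigma\cosh s.$$

The function $h$ is even and 1–Lipschitz. Let $K$ be the union of the open discs perpendicular to $e$, centred on $e$, of radius $\min\{r,h\}$.

*Disjointness.* Suppose $K$ meets $\gamma K$ for some $\gamma\in\Gamma_k\setminus\{1\}$. Then there is an overlap $(\gamma,q,q')$ such that

$$d(q,\gamma q')<h(s)+h(s'),\tag{3.5}$$

where $s,s'$ are the coordinates of $q,q'$. By Lemma 3.3(1), we have $q,q'\in[a,b]$, and $\gamma$ moves $a$ and $b$ by at least $\varepsilon$. With $\Psi$ as before, this gives $\Psi(a,a),\Psi(b,b)\ge\kappa$. Expand $q$ and $q'$ in terms of $a$ and $b$, and discard the two non-negative mixed terms:

$$\begin{aligned}\Psi(q,q')&\ge\kappa\,\frac{\sinh(v-s)\sinh(v-s')+\sinh(v+s)\sinh(v+s')}{\sinh^22v}\\&=2\sigma^2\cosh s\cosh s'+\frac\kappa{2\sinh^2v}\sinh s\sinh s'.\end{aligned}$$

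Since $v\ge0.4$, we have $\big|1-\frac{\kappa}{2\sinh^2v}\big|\le1$. Therefore

$$\begin{aligned}\cosh d(q,\gamma q')&=\cosh(s-s')+\Psi(q,q')\\&\ge\cosh s\cosh s'-|\sinh s\sinh s'|+2\sigma^2\cosh s\cosh s'\\&=\cosh\big(|s|-|s'|\big)+2\sinh h(s)\sinh h(s')\\&\ge\cosh\big(h(s)+h(s')\big).\end{aligned}$$

The last step uses $|h(s)-h(s')|\le\big||s|-|s'|\big|$. This contradicts (3.5).

*Volume.* Cylindrical coordinates about $e$ give

$$\operatorname{vol}K=\pi\int_e\min\{\sinh^2r,\ \sinh^2h\}=\pi\int_0^\infty|I_t\setminus J_t|\,dt,$$

where $I_t=\{\sinh^2r>t\}$ and $J_t=\{\sinh^2h\le t\}$. These are possibly empty intervals, centred at $m$ and at the midpoint of $[a,b]$ respectively. We have $|I_t\setminus J_t|\ge\max\{0,|I_t|-|J_t|\}$, with equality for concentric intervals. So the integral does not increase if we centre $h$ at $m$. Hence

$$\operatorname{vol}K\ge2\pi\int_0^w\min\Big\{\sigma\cosh s,\ \frac{\sinh(w-s)}{2\cosh w}\Big\}^2ds.\tag{3.6}$$

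Now $\sinh(w-s)/\cosh w=(\tanh w-\tanh s)\cosh s$. The substitution $\xi=\tanh s$ turns the right-hand side of (3.6) into $\Phi(\tanh w,\sigma)$. ∎

We write $K_k$ and $u_k$ for the set $K$ and the number $u$ belonging to $e_k$.

**Proposition 3.5.** *We have $\sum_{k=1}^E\operatorname{vol}K_k\le\omega V$.*

*Proof.* By Lemma 3.2, the sets $K_k$ have pairwise disjoint images in $N$. It remains to show that each projection $K_k\to N$ is at most $\omega$-to-one.

Let $z\in K_k$. If $\gamma z\in K_k$, then $\gamma\in\Gamma_k^\pm$ by Lemma 3.2. If $\gamma z,\gamma'z\in K_k$ and $\gamma'\gamma^{-1}\in\Gamma_k$, then $\gamma=\gamma'$ by Lemma 3.4. So the orbit of $z$ meets $K_k$ in at most $[\Gamma_k^\pm:\Gamma_k]\le\omega$ points. ∎

## 4 Bounds on topological volume

### 4.1 The length of a greedy sequence

In Case D, every $K_k$ turns out to have volume greater than $\frac13$. In Case P the first segments may be short. We compensate for this with the solid angle they occupy at $o$, as in Gromov's count of short generators.

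**Lemma 4.1.** *In Case P we have $\sum_{k=1}^E\big(1-\tanh^2w_k\big)\le8\omega$.*

*Proof.* After translating, write $e_k=[o,g_ko]$ with $g_k\in\Gamma$. If $\omega=2$, consider the $E$ segments $[o,g_ko]$. If $\omega=1$, consider the $2E$ segments $[o,g_k^{\pm1}o]$.

We claim that any two of these segments satisfy the hypotheses of Lemma 3.1 with $x=x'=o$. For $j<k$, the points $g_j^{\pm1}o$ are equivalent to $o$ under $\sim_{k-1}$, while the points $g_k^{\pm1}o$ are not, so (2.2) applies. If $\omega=1$, then also $g_ko\not\sim_{k-1}g_k^{-1}o$, since otherwise $g_k$ would interchange $X_k$ and $Y_k$. This proves the claim.

It follows that the open caps of radii $\alpha(e_k)$ about the directions of these segments are disjoint in the unit tangent sphere at $o$. Such a cap has area

$$2\pi\big(1-\cos\alpha(e_k)\big)\ge\pi\sin^2\alpha(e_k)=\tfrac\pi4\big(1-\tanh^2w_k\big).$$

There are $2/\omega$ caps for each $k$, and the sphere has area $4\pi$. ∎

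**Proposition 4.2.** *A greedy sequence of length $E$ and multiplicity $\omega$ satisfies $E\le3\omega V$ in Case D, and $E\le\omega(3V+9)$ in Case P.*

*Proof.* In Case D we have $w_k\ge1.15+u_k$ by Lemmas 2.2 and 3.3. Lemma 3.4, inequality (3.4) and the values in Appendix A give the following bounds.

| range of $u_k$ | $w_k\ge$ | $\sigma(u_k)>$ | $\operatorname{vol}K_k>$ |
|---|---|---|---|
| $0\le u_k\le0.4$ | $1.15$ | $0.377$ | $0.337$ |
| $0.4\le u_k\le0.9$ | $1.55$ | $0.284$ | $0.383$ |
| $0.9\le u_k$ | $2.05$ | $0.228$ | $0.375$ |

Thus $\operatorname{vol}K_k>\frac13$ for every $k$, and Proposition 3.5 gives $E\le3\omega V$.

In Case P, put $\tau_k=\tanh w_k$. Then $\tau_k\ge\tanh(\varepsilon/2)>0.49$. Lemma A.1 states that

$$3\,\Phi(\tau,0.228)+\tfrac98(1-\tau^2)>1\qquad\text{for }0.49\le\tau<1.$$

Sum this inequality over $\tau=\tau_k$. By Lemma 3.4, inequality (3.4), Proposition 3.5 and Lemma 4.1,

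$$E\le3\sum_k\operatorname{vol}K_k+\tfrac98\sum_k(1-\tau_k^2)\le3\omega V+9\omega.\qquad∎$$

### 4.2 Lower bounds from homology

**Theorem 1.2.** *Let $N$ be an orientable hyperbolic 3–manifold of finite volume $V$, and let $p$ be a prime. Then $\operatorname{rk}H_1(N;\mathbb Z_p)<11V$. This rank is at most $3V+9$ if $p$ is odd, and at most $6V+18$ if $p=2$. If $N$ has a cusp, then both additive constants can be replaced by $1$.*

*Proof.* All homology is taken with coefficients in $\mathbb Z_p$. Let $\beta=\operatorname{rk}H_1(N)$. We begin with the bounds that have an additive constant. If $\beta\le5$, they are immediate, using (F4) in the cusped case. So by Lemma 2.1 we may assume that $\varepsilon$ is a Margulis number for $N$.

For $a,b\in\widetilde\Sigma$, let $c(a,b)\in H_1(N,\Sigma)$ be the class of the projection of $[a,b]$. These classes span $H_1(N,\Sigma)$, and they satisfy

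$$c(\gamma a,\gamma b)=c(a,b),\qquad c(a,b)+c(b,b')=c(a,b').$$

Also $c(a,b)=0$ if $a$ and $b$ lie in the same component of $\widetilde\Sigma$.

We construct a greedy sequence inductively. Let $W_k$ be the span of $c(x_1,y_1),\dots,c(x_k,y_k)$, with $W_0=0$, and declare $a\sim_kb$ when $c(a,b)\in W_k$. The construction continues until $W_k$ is the whole space, so $E=\operatorname{rk}H_1(N,\Sigma)$.

If some $\gamma$ interchanges $X_k$ and $Y_k$, then

$$c(x_k,y_k)=c(\gamma x_k,\gamma y_k)\equiv c(y_k,x_k)=-c(x_k,y_k)\pmod{W_{k-1}}.$$

Since $c(x_k,y_k)\notin W_{k-1}$, this forces $p=2$. Hence $\omega=1$ when $p$ is odd.

In Case P, the set $\Sigma$ is a point, and $\beta=E$.

In Case D, let $n$ be the number of components of $\Sigma$. The image of $H_1(\Sigma)$ in $H_1(N)$ has rank at most $n$. Indeed, each compact component has cyclic fundamental group, and by Poincaré–Lefschetz duality the cusps together contribute a subspace of rank equal to the number of cusps. The exact sequence of the pair now gives

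$$E\ge(\beta-n)+(n-1)=\beta-1.$$

Proposition 4.2 thus gives $\beta\le\omega(3V+9)$ in Case P and $\beta\le3\omega V+1$ in Case D. As cusped manifolds belong to Case D, this proves all the bounds with an additive constant.

It remains to show that $\beta<11V$. If $\beta\le10$, this follows from $V>0.94$. If $N$ has a cusp, it follows from $\beta\le6V+1$ and $V>2$. If $N$ is closed and $\beta\ge11$, we use (F5). For odd $p$ we have $V>1.22$, so $3V+9<11V$. For $p=2$ we have $V>3.77$, so $6V+18<11V$. ∎

**Theorem 1.1.** *For every closed, orientable 3–manifold $M$ and every prime $p$, the rank of $H_1(M;\mathbb Z_p)$ is less than $11\operatorname{volt}(M)$. It is at most $3\operatorname{volt}(M)+9$ if $p$ is odd, and at most $6\operatorname{volt}(M)+18$ if $p=2$. If $M$ is not hyperbolic, then both additive constants can be replaced by $1$.*

*Proof.* Let $L$ be a volume minimiser, and put $N=M\setminus L$. Then $V=\operatorname{volt}(M)$, and $H_1(N;\mathbb Z_p)\to H_1(M;\mathbb Z_p)$ is onto. If $M$ is not hyperbolic, then $N$ has a cusp. Now apply Theorem 1.2. ∎

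### 4.3 Lower bounds from the fundamental group

**Theorem 1.3.** *There is a constant $k_0$ such that every closed, orientable 3–manifold $M$ satisfies $\operatorname{rk}\pi_1(M)\le\max\{6\operatorname{volt}(M)+18,\,k_0\}$. If $\operatorname{rk}H_1(M;\mathbb Z_p)\ge6$ for some prime $p$, then $\operatorname{rk}\pi_1(M)\le6\operatorname{volt}(M)+18$.*

*Proof.* Let $N$ be the complement of a volume minimiser, so that $\Gamma$ maps onto $\pi_1(M)$. Take $k_0=k_\varepsilon$ from (F3). By (F3) and Lemma 2.1, it suffices to prove $\operatorname{rk}\pi_1(M)\le6V+18$ when $\varepsilon$ is a Margulis number for $N$.

Let the classes of $\sim_0$ be the components of $\widetilde\Sigma$. Inductively, let $\sim_k$ be the smallest $\Gamma$–invariant equivalence relation containing $\sim_{k-1}$ and the pair $(x_k,y_k)$. By Proposition 4.2 the construction stops after some number $E$ of steps, and then $\sim_E$ has a single class.

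Attach to $\widetilde\Sigma$ an abstract arc from $\gamma x_k$ to $\gamma y_k$ for each $\gamma\in\Gamma$ and each $k$. The result is connected. It is a regular cover, with deck group $\Gamma$, of a space $G$ consisting of $\Sigma$ and $E$ arcs. Hence $\pi_1(G)$ maps onto $\Gamma$, and so onto $\pi_1(M)$.

In Case P, the group $\pi_1(G)$ is free of rank $E\le6V+18$.

In Case D, it is the free product of the fundamental groups of the $n$ components of $\Sigma$ and a free group of rank $E-n+1$. Each of the first $n$ factors has cyclic image in $\pi_1(M)$, because every cusp of $N$ is filled by a solid torus in $M$. Thus $\operatorname{rk}\pi_1(M)\le E+1\le6V+1$. ∎

### 4.4 Examples and questions

**Example 4.3.** Let $M$ be Seifert fibered over an orientable surface of genus $g$, with $n$ exceptional fibres whose indices are divisible by an odd prime $p$. The orbifold fundamental group of the base shows that $\operatorname{rk}H_1(M;\mathbb Z_p)\ge2g+n-1$. Theorem 1.1 gives

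$$\operatorname{volt}(M)\ge\frac{2g+n-2}3.$$

For comparison, the upper bound in [KRSTT, §3] is $37g+22n-28$ when $2g+n\ge2$.

**Example 4.4.** Let $M$ be a connected sum of $n$ closed, orientable 3–manifolds, none of them simply connected. Grushko's theorem gives $\operatorname{rk}\pi_1(M)\ge n$. By Theorem 1.3, $\operatorname{volt}(M)\ge(n-18)/6$ for all $n>k_0$. This applies in particular to sums of homology spheres, about which (1.1) says nothing.

The coefficient $3$ can be lowered when there are no short geodesics.

**Proposition 4.5.** *Let $N$ be closed, with no closed geodesic shorter than $\operatorname{arccosh}\frac32\approx0.962$. Then for every odd prime $p$ and every $t>0$,*

$$\operatorname{rk}H_1(N;\mathbb Z_p)\le\Big(\frac4\pi V+8t\Big)\coth t.$$

*In particular, the rank is at most $\frac4\pi V+O(\log V)$ as $V\to\infty$.*

*Proof.* The right-hand side exceeds $8$, so by Lemma 2.1 we may assume that $\varepsilon$ is a Margulis number. A point $z$ at distance $R$ from the axis of $\gamma\ne1$ satisfies $\cosh d(z,\gamma z)-1\ge\frac12\cosh^2R$. Every thin region therefore has radius $R$ with $\cosh^2R<\frac43$, and we are in Case P.

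Take the greedy sequence from the proof of Theorem 1.2. It has $\omega=1$ and $E=\operatorname{rk}H_1(N;\mathbb Z_p)$. By (3.3) there are no overlaps, so Proposition 3.5 holds with $K_k$ the entire spindle. Its volume is

$$\operatorname{vol}K_k=2\pi\int_0^{w_k}\frac{\sinh^2s}{4\cosh^2w_k}\,ds=\frac\pi4\Big(\tanh w_k-w_k(1-\tanh^2w_k)\Big).$$

The concavity of $\tanh$ on $[0,\infty)$ gives

$$\tanh t\le\tfrac4\pi\operatorname{vol}K_k+t\,(1-\tanh^2w_k).$$

Now sum over $k$ and apply Lemma 4.1. For the last claim, take $t=\frac12\log(V+2)$. ∎

We do not expect our constants to be sharp, and we close with two questions.

**Question 4.6.** The best constant in (1.1) lies between $2.12$ and $11$. Is the largest ratio of homology rank to topological volume attained by the Weeks manifold with $p=5$?

**Question 4.7.** The extra factor $2$ for $p=2$ and for $\pi_1$ comes only from elements that interchange $X_k$ and $Y_k$. Can the coefficient $6$ be replaced by $3$?

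## Appendix A. Evaluating the volume function

Let $2\sigma\le\tau<1$, and put $w=\operatorname{artanh}\tau$ and $s_0=\operatorname{artanh}(\tau-2\sigma)$. The two functions under the minimum in (3.6) agree at $s_0$. Integrating on either side of $s_0$ gives $\Phi=A+B$, where

$$A=\pi\sigma^2\Big(s_0+\tfrac12\sinh2s_0\Big),\qquad B=\frac\pi8(1-\tau^2)\Big(\sinh(2w-2s_0)-(2w-2s_0)\Big).$$

Differentiating the definition of $\Phi$ gives

$$\frac{\partial\Phi}{\partial\tau}=\pi\int_0^{2\sigma}\frac{\eta\,d\eta}{\big(1-(\tau-\eta)^2\big)^2}=\frac\pi2\Big(\tau(w-s_0)-\sigma\sinh2s_0\Big).\tag{A.1}$$

These formulas yield the following values, each with error less than $10^{-4}$.

| $\tau$ | $\sigma$ | $s_0$ | $A$ | $B$ | $\Phi$ | $\partial\Phi/\partial\tau$ |
|---|---|---|---|---|---|---|
| $\tanh1.15$ | $0.377$ | $0.0638$ | $0.0571$ | $0.2810$ | $0.3381$ | |
| $\tanh1.55$ | $0.284$ | $0.3606$ | $0.1909$ | $0.1925$ | $0.3834$ | |
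| $\tanh2.05$ | $0.228$ | $0.5646$ | $0.2053$ | $0.1702$ | $0.3755$ | |
| $0.6$ | $0.228$ | $0.1450$ | $0.0477$ | $0.0586$ | $0.1063$ | $0.4113$ |
| $0.8$ | $0.228$ | $0.3586$ | $0.1223$ | $0.0852$ | $0.2075$ | $0.6504$ |

The other numerical facts used in the text are

$$\cosh1.098>1.6658,\qquad\cosh^21.15<3.0187,\qquad\sinh^20.4>0.1687>\kappa/4,$$

$$\sigma(0.4)>0.3771,\qquad\sigma(0.9)>0.2845,\qquad\frac{\kappa}{2\cdot6.394}>0.052>0.228^2.$$

**Lemma A.1.** *For $0.49\le\tau<1$ we have $3\,\Phi(\tau,0.228)+\frac98(1-\tau^2)>1$.*

*Proof.* The integral in (A.1) increases with $\tau$. So $\Phi(\,\cdot\,,0.228)$ is convex on this interval and lies above its tangent lines. Replacing it by a tangent line gives a concave quadratic lower bound for the left-hand side, which need only be checked at the endpoints of an interval.

On $[0.49,0.72]$, use the tangent at $\tau=0.6$. By the table, the endpoint values exceed $1.03$ and $1.007$. On $[0.72,1]$, use the tangent at $\tau=0.8$. The endpoint values exceed $1.007$ and $1.01$. ∎
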